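\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{definition}{\bf Definition}

\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bR}{\boldsymbol{R}}

\begin{document}

\title{A Short Proof for Random Access: Decoding and Collision Detection by One Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the coding theorem of Luo and Ephremides for random multiple access over a discrete memoryless channel. The receiver maximizes one penalized empirical mutual information over all user subsets and their messages. A single union bound, which reduces to the harmonic series, shows that the maximizer contains no wrong message. Decoding inside the rate region and collision detection outside it then follow from two deterministic comparisons, for every subset of intended users at once. The argument needs no rate quantization, no packing lemma, and no second codebook analysis for missed collisions. The original statement also covers two degenerate situations that its proof does not treat. We show by examples that it is false in these situations, and we prove it outside them.
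\end{abstract}

\section{Introduction}
\label{SectionI}

In the classical theory of the multiple access channel, the rates are settled before transmission and the receiver knows which codewords are in use \cite{CT}. A random access receiver has no such knowledge. Each user picks a rate for each packet on its own, and the channel may be unable to support the resulting rate vector. The receiver must discover this from the packet itself and report a collision.

Luo and Ephremides \cite{LE} showed that this uncertainty costs nothing in rate. Their main theorem \cite[Theorem 2]{LE} concerns random codes whose input distributions may vary with the rate. It states that the receiver can decode inside the region given by the usual multiple access inequalities, and can report a collision outside it. They also treat a receiver that wants the message of one user or of a user subset \cite[Theorems 3 and 4]{LE}. Their proof quantizes the rates to a grid, refines the grid at discontinuities, and bounds the probability of a wrong message cell by cell. A second and longer analysis, supported by an auxiliary proposition on user subsets, bounds the probability of a missed collision.

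Later work has aimed mostly at error exponents. Wang and Luo \cite{WL} derived Gallager-type bounds for likelihood decoding with optimized thresholds. Luo \cite{Luo} and Tang, Heydaryan and Luo \cite{THL} analyzed a bank of such decoders, one for each user subset, while relying on the argument of \cite{LE} for the achievable region. The closest work is that of Farkas and K\'oi \cite{FK}, who treated two users, both to be decoded, with libraries of constant composition codes. Following Csisz\'ar \cite{Cs}, they maximize an empirical information minus the rates. They then apply three threshold tests, and their analysis rests on a packing lemma.

In this paper, the maximization itself decides which users to decode. The score is an empirical mutual information minus a charge for each user included, and a collision is reported when a wanted user is left out. This rule is adapted from Moulin's penalized mutual information decoder for fingerprinting \cite{Mo}, as is the device of comparing a maximizer with its subsets and supersets. The supermodular set function behind the comparison was used by Motahari and Khandani \cite{MK} to find the decodable users when the rates are known; see also \cite{BEK}. Charging about $\log W$ bits for the integer $W$ is familiar from universal codes for the integers \cite{El}. Our contribution is to show that these ideas together reduce the achievability theorems of \cite{LE} to one union bound and two comparisons.

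The statements in \cite{LE} need two corrections. A message sequence inside the region may be undecodable if its slack in the defining inequalities tends to zero. Also, the clause that exempts zero-rate users from the inequalities can fail if a collision looks exactly like silence. The original proof treats neither situation, so the corrections remove nothing that it establishes.

Section \ref{SectionII} explains the idea for one user, and Section \ref{SectionIII} states the general results. Section \ref{SectionIV} contains examples, including the counterexamples. All proofs are in the appendices, with the main argument in Appendix \ref{ProofTheorem3}.

\section{A Penalized Decoding Approach -- The Single User Case}
\label{SectionII}

Throughout, alphabets are finite, logarithms are to base 2, and $\|\cdot\|$ is the $\ell_1$ distance. We write $\hat H$ and $\hat I$ for entropy and mutual information computed from the joint type of sequences of length $N$.

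\subsection{Random Coding and The Standard Rate}

We use the model of \cite{LE}. A packet occupies $N$ uses of a memoryless channel $P_{Y|X}$.

\begin{definition}\label{Definition1} ({\bf random coding and standard rate})
The messages are the integers $1\le W\le 2^{NR_{\max}}$, and the {\it standard rate} of $W$ is $r(W)=\frac1N\log W$. All symbols of the codebook are independent, and those of codeword $x(W)$ have distribution $P^{(N)}_{X|W}$. The scheme {\it follows the asymptotic input distribution} $P_{X|r}$, $0\le r\le R_{\max}$, if\footnote{In \cite[Definition 3]{LE}, the two distributions must agree in the limit along every message sequence with convergent rates. This implies (\ref{Kappa}), because $[0,R_{\max}]$ is compact.}
\begin{equation}
\kappa_N=\max_W\big\|P^{(N)}_{X|W}-P_{X|r(W)}\big\|\to0 .
\label{Kappa}
\end{equation}
\end{definition}

The receiver sees the codebook and the output sequence $y$, and announces either a message or a collision. When $W$ is sent, $P_e(W)$ is the probability that it fails to announce $W$, and $P_c(W)$ is the probability that it announces a collision. Both are averaged over the codebook.

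\begin{definition}\label{Definition2} ({\bf achievable region})
A rate region $R$ with closure $R_c$ is {\it asymptotically achievable} if one sequence of decoders has the following properties for all message sequences whose rates $r^{(N)}=r(W^{(N)})$ have a limit $\hat r$. If $\hat r\in R$ and $r^{(N)}\in R$ for all large $N$, then $P_e(W^{(N)})\to0$. If $\hat r\notin R_c$, then $P_c(W^{(N)})\to1$.
\end{definition}

\subsection{Decoding without A Rate Grid}

We need one textbook estimate from the method of types \cite{CK}. Appendix \ref{ProofProposition1} recalls its proof.

\begin{proposition}\label{Proposition1}
Let $u\in{\cal U}^N$ have i.i.d.\ symbols with any distribution, and let $z\in{\cal Z}^N$ be independent of $u$. Then, for every $t$,
\[
\Pr\{\hat I(u;z)\ge t\}\le (N+1)^{|{\cal U}||{\cal Z}|}\,2^{-Nt}.
\]
\end{proposition}

Give each message $V$ the score $\hat I(x(V);y)-r(V)-\eta$, give ``collision'' the score zero, and announce the highest scorer. Since $2^{-Nr(V)}=1/V$, the probability that some unsent message has a nonnegative score is at most
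\[
(N+1)^{|{\cal X}||{\cal Y}|}\,2^{-N\eta}\sum_V\frac1V\le (N+1)^{|{\cal X}||{\cal Y}|}\,2^{-N\eta}(1+NR_{\max}).
\]
This bound covers the whole codebook and involves no input distribution, so there is no need to group the codewords by rate. Only the transmitted message is left to compete with ``collision.'' Its score is close to $I_r(X;Y)-r-\eta$, where $I_r$ is computed under $P_{X|r}$. Letting $\eta$ tend to zero slowly gives the following result, which is the case $K=1$ of part 1 of Theorem \ref{Theorem2}.

\begin{theorem}\label{Theorem1}
There is a sequence of decoders with $P_e\to0$ along every message sequence satisfying $\liminf_N\,[I_{r^{(N)}}(X;Y)-r^{(N)}]>0$, and with $P_c\to1$ along every message sequence satisfying $r^{(N)}\ge I_{r^{(N)}}(X;Y)$ for all large $N$.
\end{theorem}

\section{A Penalized Decoding Approach -- Random Multiple Access Communication}
\label{SectionIII}

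Now let $K$ users share a memoryless channel $P_{Y|X_1,\dots,X_K}$. They draw independent codebooks as in Definition \ref{Definition1}, and $\kappa_N$ is the maximum of (\ref{Kappa}) over the users. Bold symbols are vectors indexed by users. A subscript $S$ restricts a vector to a user subset, and $\bar S$ is the complement of $S$. Mutual informations $I_{\br}$ are computed under $P_{\br}=P_{Y|\bX}\prod_iP_{X_i|r_i}$. User $i$ is {\it active} if $r_i>0$, that is, if $W_i\ne1$.

\subsection{Collision Detection for All Users}
\label{SectionIII.A}

Suppose first that the receiver must announce all $K$ messages or a collision. Definition \ref{Definition2} then applies to rate vectors. Define the {\it slack}
\begin{equation}
\mu(\br)=\min_{S\ne\emptyset}\Big[I_{\br}(\bX_S;Y|\bX_{\bar S})-\sum_{i\in S}r_i\Big].
\end{equation}
Let $\mu^+(\br)$ be the same minimum taken over the sets $S$ that contain an active user, an empty minimum being $+\infty$. Put
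\[
\bR^*=\{\br:\mu(\br)>0\},\qquad \bR=\{\br:\mu^+(\br)>0\}.
\]
The region $\bR$ is that of \cite[Theorem 2]{LE}. The region $\bR^*\subseteq\bR$ omits the zero-rate exemption, as do the later formulations \cite{Luo}\cite{THL}.

The exemption obliges the receiver to tell a collision from silence, and we need a measure of the difference between them. For a set $T$ of active users, draw $(\bX,Y)$ from $P_{\br}$ and then, keeping $Y$, replace each $X_i$, $i\in T$, by an independent symbol drawn from $P_{X_i|0}$. Call the resulting distribution $P_{\br,T}$. It is what the receiver observes when it wrongly takes the users in $T$ to be at rate zero. For $\br\notin\bR$, define the {\it visibility}
\begin{equation}
\nu(\br)=\inf_{T,\bs}\|P_{\br,T}-P_{\bs}\|,
\label{Visibility}
\end{equation}
where $T$ is a nonempty set of active users, and $\bs\in\bR$ is zero on $T$ and equals $\br$ on $\bar T$.

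\begin{theorem}\label{Theorem2}
For arbitrary asymptotic input distributions, the following statements hold.
\begin{enumerate}
\item There is a sequence of decoders with $P_e\to0$ along every message sequence satisfying $\liminf_N\mu(\br^{(N)})>0$, and with $P_c\to1$ along every message sequence whose rates are eventually outside $\bR^*$.
\item There is a sequence of decoders with $P_e\to0$ along every message sequence satisfying $\liminf_N\mu^+(\br^{(N)})>0$, and with $P_c\to1$ along every message sequence whose rates are eventually outside $\bR$ and satisfy $\liminf_N\nu(\br^{(N)})>0$.
\item Let an asymptotically achievable region contain the box $\{\br:\tilde{\br}\le\br\le\tilde{\br}+\beta\boldsymbol{1}\}$ for some $\beta>0$. Let $P_{X_i|r_i}$ be continuous at $\tilde r_i$ for each $i\in S$. For each $i\notin S$, let it be continuous there as well, or let $\tilde r_i$ be the standard rate of a message for some $N$.\footnote{The proof in \cite{LE} takes the latter for granted. If $\tilde r_i$ is the rate of no message, then $P_{X_i|\tilde r_i}$ can be altered at will without changing the code, and only continuity ties it to the system.} Then
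\begin{equation}
\sum_{i\in S}\tilde r_i\le I_{\tilde{\br}}(\bX_S;Y|\bX_{\bar S}).
\label{Converse}
\end{equation}
\end{enumerate}
\end{theorem}

Parts 1 and 2 are cases of Theorem \ref{Theorem4} below. Appendix \ref{ProofTheorem2} proves part 3.

The slack condition holds automatically when $\br^{(N)}\to\hat{\br}\in\bR^*$ and $P_{\br^{(N)}}\to P_{\hat{\br}}$, because then $\mu^+(\br^{(N)})\ge\mu(\br^{(N)})\to\mu(\hat{\br})>0$. For continuous input distributions, $\bR^*$ is therefore achievable exactly as in Definition \ref{Definition2}. With finitely many discontinuities, as assumed in \cite{LE}, the slack condition is a restriction only when some $\hat r_i$ is zero or a point of discontinuity.

The statement in \cite{LE} has neither the slack condition nor the visibility condition, and Section \ref{SectionIV} shows that neither can be deleted. The proof in \cite{LE} works in subregions of fixed slack $\sigma>0$ that carry no zero-rate exemption. Part 1 alone thus contains the achievability result which that argument yields.

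\subsection{Collision Detection for A Subset of Users}
\label{SectionIII.B}

Suppose now that the receiver must announce $\bW_{S_0}$ or a collision, for a given user subset $S_0$, with $P_e$ and $P_c$ defined accordingly. The slack becomes
\begin{equation}
\mu_{S_0}(\br)=\min_{S:\,S\cap S_0\ne\emptyset}\ \ \max_{S\cap S_0\subseteq\tilde S\subseteq S}\Big[I_{\br}(\bX_{\tilde S};Y|\bX_{\bar S})-\sum_{i\in\tilde S}r_i\Big].
\label{Slack}
\end{equation}

One decoder serves all choices of $S_0$. A {\it candidate} is a user subset $A$ together with messages $\bV_A$ for its members. Its score is
\begin{equation}
F(A,\bV_A)=\hat I\big(\bx_A(\bV_A);y\big)-\sum_{i\in A}\big(r(V_i)+\eta\big),
\label{Score}
\end{equation}
so that the empty candidate scores zero. The decoder returns any candidate $(D,\hat{\bW}_D)$ of maximum score.

\begin{theorem}\label{Theorem3}
There are sequences $\eta=\eta_N\to0$ and $\epsilon_N\to0$ such that the following holds with probability at least $1-\epsilon_N$, whichever message vector $\bW$ is sent. The decoded messages are correct, $\hat{\bW}_D=\bW_D$, and with $\br=\br(\bW)$, every user subset $U$ satisfies
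\begin{equation}
\mu_U(\br)\ge(K+1)\eta\quad\Longrightarrow\quad U\subseteq D\quad\Longrightarrow\quad\mu_U(\br)>0 .
\label{Sandwich}
\end{equation}
\end{theorem}

Appendix \ref{ProofTheorem3} contains the proof.

Let $\mu^+_{S_0}$ be (\ref{Slack}) with the minimum restricted to the sets $S$ that contain an active user of $S_0$. Put $\bR^*_{S_0}=\{\mu_{S_0}>0\}$ and $\bR_{S_0}=\{\mu^+_{S_0}>0\}$. The latter is the region of \cite[Theorem 4]{LE}, and for $S_0=\{k\}$ it is the region of \cite[Theorem 3]{LE}. Define $\nu_{S_0}$ by (\ref{Visibility}), using the marginals on $(\bX_{S_0},Y)$, nonempty sets $T\subseteq S_0$ of active users, and vectors $\bs\in\bR_{S_0}$ that are zero on $T$ and equal $\br$ on $S_0\setminus T$. For $S_0=\{1,\dots,K\}$, all these definitions reduce to those of Section \ref{SectionIII.A}.

\begin{theorem}\label{Theorem4}
For every user subset $S_0$, parts 1 and 2 of Theorem \ref{Theorem2} hold with $\mu_{S_0}$, $\mu^+_{S_0}$, $\nu_{S_0}$, $\bR^*_{S_0}$, $\bR_{S_0}$ in place of $\mu$, $\mu^+$, $\nu$, $\bR^*$, $\bR$.
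\end{theorem}

Appendix \ref{ProofTheorem4} deduces this from Theorem \ref{Theorem3}.

\section{Simple Examples}
\label{SectionIV}

The first example applies Theorem \ref{Theorem2} to a system with idle users. The other two are counterexamples to the unrestricted statement. In all of them, $P^{(N)}_{X|W}=P_{X|r(W)}$.

{\bf Example 1 (idle users):} Let $Y=\sum_iX_i$ with $X_i\in\{0,1\}$. Each user sends zeros at rate zero and fair coin flips at every positive rate. Let $h_m$ be the entropy of the sum of $m$ fair coin flips, which increases with $m$. Then $\bR$ is the set on which the continuous function $\min_{S\ne\emptyset}[h_{|S|}-\sum_{i\in S}r_i]$ is positive, and this function is a lower bound on $\mu^+$. The event $Y=\sum_iX_i$ has probability one under $P_{\bs}$ and $2^{-|T|}$ under $P_{\br,T}$, so $\nu\ge1$. Hence $\bR$ is achievable exactly as in Definition \ref{Definition2}.

{\bf Example 2 (vanishing slack):} Take one user, a noiseless binary channel, $R_{\max}=\frac12$, and $P_{X|r}(1)=r$. Then $R=[0,\frac12]$, so Definition \ref{Definition2} requires both constant sequences $W=1$ and $W=2$ to be decoded. Their codewords coincide with probability $(1-1/N)^N$. Every decoder therefore has
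\[
P_e(1)+P_e(2)\ge(1-1/N)^N\to e^{-1}.
\]

The same failure can occur at a jump, away from rate zero. Take a noiseless channel with four symbols and $R_{\max}=2$. Let $P_{X|r}$ be uniform on two fixed symbols for $r<1$, and on all four for $r\ge1$. Then $R=R^*=[0,2)$. The messages $2^{N-1}\le W<2^N$ have rates in $R$ that tend to $1\in R$. Their average probability of correct decoding is at most the expected number of distinct codewords among them divided by $2^{N-1}$, which is
\[
2\Big(1-(1-2^{-N})^{2^{N-1}}\Big)\to2(1-e^{-1/2})<0.79 .
\]
The worst of these messages form a sequence along which $P_e$ does not tend to zero.

{\bf Example 3 (an invisible collision):} Take one user with inputs $\{\mbox{idle},0,1\}$ and $R_{\max}=3$. The symbols $0$ and $1$ are received without error, while ``idle'' produces a fair coin flip. The user idles at rate zero and otherwise uses the uniform distribution on $\{0,1\}$. Then $R=[0,1)$ and $\nu=0$.

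If $W=1$, then $y$ is uniform on $\{0,1\}^N$ whatever the codebook. Suppose instead that $W$ is uniform on $2^{2N}<W\le2^{2N+1}$. Given the codebook, $y$ then follows the empirical distribution of $2^{2N}$ independent uniform samples from $\{0,1\}^N$. By (\ref{Empirical}) below, its expected distance from the uniform distribution is at most $2^{-N/2}$. No decoder can reliably announce message $1$ in the first case and a collision in the second.

\section{Further Discussions}
\label{SectionV}

Three features of (\ref{Score}) account for the shortness of the proof. First, the weights $1/V$ can be summed over an entire codebook, and Proposition \ref{Proposition1} holds for every input distribution. This removes the grid of \cite{LE}, together with any continuity assumption in Theorem \ref{Theorem3}. Second, deleting users from a candidate gives another candidate. The threshold tests of \cite{FK} and the bank of decoders of \cite{Luo} are thereby absorbed into the maximization. Third, once wrong messages are excluded, the decoder is simply maximizing a function of user subsets. Collision detection then follows from the single inequality (\ref{Exchange}), which replaces Step 4 and Proposition 2 of \cite{LE}, as well as the recursion that proves \cite[Theorem 4]{LE}.

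Like the decoder of \cite{FK}, the rule (\ref{Score}) does not use the channel. Channel knowledge enters only in the test that separates silence from collision. On the other hand, our argument does not give the error exponents of \cite{WL}\cite{Luo}\cite{FK}, and it relies on the finite alphabets under which the theorems of \cite{LE} are stated.

\section{Conclusion}
\label{SectionVI}

We proved the random access coding theorem of Luo and Ephremides, with its individual user and user subset versions, by maximizing one penalized score. One union bound shows that the decoded messages are correct, and two comparisons show which users are decoded. The exceptions are sequences of vanishing slack and, under the zero-rate exemption, collisions of vanishing visibility. The original statement can fail in both cases.

\appendix

\subsection{Proof of Theorem \ref{Theorem2}}
\label{ProofTheorem2}
\begin{IEEEproof}
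Only part 3 needs a separate argument. As in \cite{LE}, we use Fano's inequality.

Put $m_i=\lceil2^{N\tilde r_i}\rceil$. Choose $W_i$ independently and uniformly from $\{m_i,\dots,2m_i-1\}$ for $i\in S$, and let $W_i=m_i$ for $i\notin S$. All these messages satisfy $\tilde r_i\le r(W_i)\le\tilde r_i+2/N$. Applying Definition \ref{Definition2} to the worst message vector for each $N$ shows that the average error probability $p_N$ tends to zero.

Let $\cal C$ denote the codebooks, and let $(\bX(t),Y(t))$ be the channel symbols at time $t$. The channel is memoryless and $\bX_{\bar S}(t)$ is a function of $\cal C$. Hence
\begin{align*}
(1-p_N)N\sum_{i\in S}\tilde r_i-1&\le I(\bW;y\,|\,{\cal C})\\
&\le\sum_{t=1}^N\big[H(Y(t)|\bX_{\bar S}(t))-H(Y(t)|\bX(t))\big]\\
&=N\,I\big(\bX_S(1);Y(1)\,|\,\bX_{\bar S}(1)\big).
\end{align*}
The symbols $X_i(1)$ are independent, and the distribution of $X_i(1)$ is the average of $P^{(N)}_{X_i|W_i}$ over $W_i$. Let $N$ run through the multiples of a fixed integer, chosen so that $2^{N\tilde r_i}$ is an integer for every user whose input distribution is discontinuous at $\tilde r_i$. These users are outside $S$ and have $r(W_i)=\tilde r_i$ exactly. By (\ref{Kappa}), and by continuity for the other users, the distribution of each $X_i(1)$ tends to $P_{X_i|\tilde r_i}$. Dividing by $N$ and passing to the limit gives (\ref{Converse}).
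\end{IEEEproof}

\subsection{Proof of Theorem \ref{Theorem3}}
\label{ProofTheorem3}
\begin{IEEEproof}
Let $a=|{\cal Y}|\prod_i|{\cal X}_i|$ and $\delta=2K\kappa_N+N^{-1/4}$. By uniform continuity, we can choose $\eta\to0$ with $\eta\ge N^{-1/2}$ such that, for every $A$, the values of $I(\bX_A;Y)$ under any two distributions within distance $\delta$ differ by less than $\eta/2$.

{\bf Step 1 (No wrong message is decoded):} Suppose that a maximizer consists of correct messages on a set $A$ and wrong messages $\bV_T$ on a nonempty set $T$. Its score is at least that of $(A,\bW_A)$. By the chain rule,
\[
\hat I\big(\bx_T(\bV_T);\bx_A(\bW_A),y\big)\ \ge\ \hat I\big(\bx_T(\bV_T);y\,\big|\,\bx_A(\bW_A)\big)\ \ge\ \sum_{i\in T}r(V_i)+\eta .
\]
For fixed $(A,T,\bV_T)$, the unsent codewords $\bx_T(\bV_T)$ form an i.i.d.\ sequence independent of $(\bx_A(\bW_A),y)$. By Proposition \ref{Proposition1}, the displayed event has probability at most $(N+1)^a2^{-N\eta}\prod_{i\in T}V_i^{-1}$. Each user is omitted, correct, or assigned a wrong message. The sum over all $(A,T,\bV_T)$ is therefore at most
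\begin{equation}
(N+1)^a2^{-N\eta}\Big(2+\sum_V\frac1V\Big)^K\le(N+1)^a(3+NR_{\max})^K\,2^{-\sqrt N}.
\label{Union}
\end{equation}
Outside an event of this probability, $\hat{\bW}_D=\bW_D$, and hence $D$ maximizes $g(A)=F(A,\bW_A)$.

{\bf Step 2 (The scores of the transmitted messages):} The type $\hat Q$ of $n$ independent samples from a distribution $Q$ on $m$ points satisfies
\begin{equation}
E\|\hat Q-Q\|\le\sum_b\sqrt{Q(b)/n}\le\sqrt{m/n}.
\label{Empirical}
\end{equation}
The symbols of $(\bx(\bW),y)$ are i.i.d., with a distribution within $K\kappa_N$ of $P_{\br}$. By Markov's inequality, their type is within $\delta$ of $P_{\br}$ except with probability $\sqrt a\,N^{-1/4}$. Let $\epsilon_N$ be the sum of this bound and (\ref{Union}), and assume that neither exceptional event occurs.

Put $f(A)=I_{\br}(\bX_A;Y)-\sum_{i\in A}r_i$. By the choice of $\eta$, the difference $f(A)-g(A)$ is strictly within $\eta/2$ of $\eta|A|$. Consequently,
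\begin{equation}
0<\big[f(B)-f(A)\big]-\big[g(B)-g(A)\big]<(K+1)\eta\qquad\mbox{whenever }A\subsetneq B.
\label{Compare}
\end{equation}

{\bf Step 3 (Which users are decoded):} Substituting $A=\bar S$ and $B=A\cup\tilde S$ in (\ref{Slack}) gives
\[
\mu_U(\br)=\min_{A\not\supseteq U}\ \max_{B\supseteq A\cup U}\big[f(B)-f(A)\big].
\]

Suppose that $U\not\subseteq D$, and take $A=D$. Every $B\supseteq D\cup U$ has $g(B)\le g(D)$, so (\ref{Compare}) gives $\mu_U(\br)<(K+1)\eta$. This proves the first implication in (\ref{Sandwich}).

Suppose that $U\subseteq D$. Given any $A\not\supseteq U$, take $B=A\cup D$. Since $A\cap D\subsetneq D$, (\ref{Compare}) gives
\begin{equation}
f(A\cup D)-f(A)\ \ge\ f(D)-f(A\cap D)\ >\ g(D)-g(A\cap D)\ \ge\ 0 .
\label{Exchange}
\end{equation}
Because the inputs are independent, the first inequality here is just
\[
I_{\br}(\bX_{D\setminus A};Y,\bX_A)\ge I_{\br}(\bX_{D\setminus A};Y,\bX_{A\cap D}).
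\]
Thus $\mu_U(\br)>0$, which proves the second implication.
\end{IEEEproof}

\subsection{Proof of Proposition \ref{Proposition1}}
\label{ProofProposition1}
\begin{IEEEproof}
Fix $z$ and a joint type. Each $u$ having this joint type with $z$ has probability $2^{-N\hat H(u|z)}$ when the conditional type is used as a memoryless channel with input $z$. So there are at most $2^{N\hat H(u|z)}$ such sequences. Under any i.i.d.\ distribution, each has probability at most $2^{-N\hat H(u)}$, since divergence is nonnegative. Their total probability is thus at most $2^{-N\hat I(u;z)}$. Sum over the joint types with $\hat I\ge t$, of which there are at most $(N+1)^{|{\cal U}||{\cal Z}|}$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{Theorem4}}
\label{ProofTheorem4}
\begin{IEEEproof}
For part 1, announce $\hat{\bW}_{S_0}$ if $S_0\subseteq D$, and a collision otherwise. Both claims follow from Theorem \ref{Theorem3} with $U=S_0$.

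For part 2, set $\hat W_i=1$ for $i\in S_0\setminus D$ and apply a typicality test. All distributions below are marginals on $(\bX_{S_0},Y)$, and $a$, $\delta$ are as in Appendix \ref{ProofTheorem3}. Announce $\hat{\bW}_{S_0}$ if the joint type of its codewords and $y$ is within $\delta$ of $P_{\bs}$ for some $\bs\in\bR_{S_0}$ with $\bs_{S_0}=\br(\hat{\bW}_{S_0})$. Otherwise announce a collision.

Let $U$ be the set of active users in $S_0$. Adding zero-rate users to $\tilde S$ cannot decrease the bracket in (\ref{Slack}), so $\mu^+_{S_0}(\br)=\mu_U(\br)$. For $T\subseteq U$, let $\bW^T$ be $\bW_{S_0}$ with the messages in $T$ replaced by $1$. The replacement codewords were not sent. The symbols of $(\bx_{S_0}(\bW^T),y)$ are therefore i.i.d., with a distribution within $2K\kappa_N$ of $P_{\br,T}$. By (\ref{Empirical}), their type is within $\delta$ of $P_{\br,T}$ for all $T\subseteq U$, except with probability $2^K\sqrt a\,N^{-1/4}$.

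Assume this event and the conclusion of Theorem \ref{Theorem3}. Then $\hat{\bW}_{S_0}=\bW^T$ with $T=U\setminus D$. If $\mu^+_{S_0}(\br)\ge(K+1)\eta$, then $T$ is empty by (\ref{Sandwich}), so the estimate is correct and passes the test with $\bs=\br$. If $\br\notin\bR_{S_0}$, then $T$ is nonempty by (\ref{Sandwich}), and the test can be passed only if $\nu_{S_0}(\br)\le2\delta$. Since $\eta$ and $\delta$ tend to zero, both claims follow.
\end{IEEEproof}

\end{document}
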